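\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathbf{W}_2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\prb}{\mathscr{P}_2}
\newcommand{\metr}{\mathbf{d}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ent}{\mathcal{E}}
\newcommand{\lyp}{\mathcal{L}}
\newcommand{\rel}{\mathcal{H}}
\newcommand{\ball}{\mathbb{B}}

\title[Equilibration in a Poisson-Nernst-Planck-type system]{A short proof of exponential convergence to equilibrium in a Poisson-Nernst-Planck-type system with quadratic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K45; Secondary: 35A15, 35B40, 49Q22}
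\keywords{Poisson-Nernst-Planck model, Wasserstein metric, minimizing movement, exponential convergence, displacement convexity}

\begin{document}

\begin{abstract}
We give a short proof of Zinsl's theorem on exponential convergence to equilibrium for the Poisson-Nernst-Planck system in $\R^3$ with quadratic diffusion, uniformly convex confinement and weak electric coupling. We show that the free energy satisfies a convexity inequality along those Wasserstein geodesics which end in the equilibrium. Two comparisons in the minimizing movement scheme then give the decay. The argument needs no auxiliary flow, no dissipation estimate and no regularity of the solution. It also improves the dependence on the initial energy from the power $1+\delta$ to the power $1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this note is the large-time behaviour of two probability densities $u(t,\cdot)$, $v(t,\cdot)$ on $\R^3$ which evolve according to
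\begin{align}\label{eq:pnp}
\begin{split}
\partial_t u&=\dv\big(u\,\D(2u+U+\eps\psi)\big),\\
\partial_t v&=\dv\big(v\,\D(2v+V-\eps\psi)\big),\\
\psi&=\G\ast(u-v),\qquad \G(x):=\frac1{4\pi|x|}.
\end{split}
\end{align}
The number $\eps>0$ measures the strength of the coupling. The potentials $U,V\in C^2(\R^3)$ are nonnegative, have bounded second derivatives, and are $\lambda_0$-convex for some $\lambda_0>0$.

Let $\prb$ be the set of probability densities on $\R^3$ with finite second moment, and let $\W$ be the quadratic Wasserstein distance. For pairs $w=(u,v)$ in $\X:=\prb\times\prb$, put
\[
\metr(w,\tilde w)^2:=\W(u,\tilde u)^2+\W(v,\tilde v)^2 .
\]
Formally, \eqref{eq:pnp} is the gradient flow in $(\X,\metr)$ of the energy
\[
\ent(w):=\int\Big(u^2+v^2+uU+vV+\frac\eps2|\D\psi|^2\Big)\dd x,
\]
which is finite on $\X_*:=\X\cap(L^2\times L^2)$ and is set to $+\infty$ elsewhere. Kinderlehrer, Monsaingeon and Xu \cite{kmx} obtained weak solutions as limits, for $\tau\searrow0$, of the minimizing movement scheme \cite{jko}
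\begin{equation}\label{eq:jko}
w_\tau^0:=w^0,\qquad
w_\tau^n\in\operatorname*{argmin}_{w\in\X}\Big(\frac1{2\tau}\metr(w,w_\tau^{n-1})^2+\ent(w)\Big).
\end{equation}

Zinsl \cite{zinsl} identified the equilibrium and proved that these solutions approach it exponentially fast if $\eps$ is small. We prove both results, the second in a sharper form. The first describes the equilibrium.

\begin{theorem}[The equilibrium]\label{thm:stat}
For each $\eps>0$, the energy $\ent$ has exactly one minimizer $w_\infty=(u_\infty,v_\infty)$ in $\X$. It is a stationary solution of \eqref{eq:pnp}. With $\psi_\infty:=\G\ast(u_\infty-v_\infty)$ and suitable $C_u,C_v\in\R$,
\begin{equation}\label{eq:EL}
u_\infty=\tfrac12[C_u-U-\eps\psi_\infty]_+,\qquad v_\infty=\tfrac12[C_v-V+\eps\psi_\infty]_+ .
\end{equation}
Both densities are Lipschitz continuous with compact support, hence in $W^{1,2}\cap C^{0,\alpha}$, and $\psi_\infty\in L^\infty\cap C^{2,\alpha}$, for all $\alpha\in(0,1)$. There are $M,R>0$, depending only on $U$ and $V$, such that for all $\eps\le1$,
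\begin{equation}\label{eq:unif}
u_\infty,v_\infty\le M,\qquad u_\infty=v_\infty=0\text{ outside }\ball_R(0),\qquad |\D^2\psi_\infty|\le M.
\end{equation}
\end{theorem}

The main result concerns the relative energy $\rel(w):=\ent(w)-\ent(w_\infty)$.

\begin{theorem}[Exponential convergence]\label{thm:conv}
There are $\bar\eps,\bar L>0$, depending only on $U$, $V$ and $\lambda_0$, with the following property. Let $\eps\in(0,\bar\eps)$ and $w^0\in\X_*$, and let $w=(u,v)$ be any limit curve of the scheme \eqref{eq:jko}. Then $\Lambda_\eps:=\lambda_0-\bar L\eps$ is positive, and for all $t\ge0$,
\begin{equation}\label{eq:decay}
\rel(w(t))\le \rel(w^0)\,e^{-2\Lambda_\eps t}.
\end{equation}
Moreover, with $C_0:=\sqrt2\,(1+2\lambda_0^{-1/2})$,
\begin{align}\label{eq:conv}
\begin{split}
\W(u(t),u_\infty)+\W(v(t),v_\infty)+\|u(t)-u_\infty\|_{L^2}&+\|v(t)-v_\infty\|_{L^2}\\
&\le C_0\,\rel(w^0)^{1/2}e^{-\Lambda_\eps t}.
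\end{split}
\end{align}
\end{theorem}

In \cite[Thm.~1.2]{zinsl}, estimate \eqref{eq:conv} appears with the prefactor $C_\delta(\rel(w^0)+1)^{1+\delta}$, for arbitrary $\delta>0$. Since $h^{1/2}\le(h+1)^{1+\delta}$ for $h\ge0$, that theorem follows with $C_\delta=C_0$. The power $1/2$ is the one known for uniformly convex energies, and it is noted in \cite{zinsl} that the method used there does not reach it.

System \eqref{eq:pnp} describes two oppositely charged species in a confining field. For linear diffusion, exponential equilibration goes back to \cite{amt,bd}. Nonlinear diffusion with a coupling that fades in time was studied in \cite{bdm}. For fixed $\eps>0$, the Coulomb term prevents a direct use of the theory of geodesically convex gradient flows \cite{ags}.

The proof in \cite{zinsl}, the only one we know of, follows a strategy of Zinsl and Matthes \cite{zm}. Freezing the electric potential at $\psi_\infty$ gives a geodesically convex auxiliary entropy $\lyp$. The gradient flow of $\lyp$ is regularized and inserted into the flow interchange lemma of \cite{mms}. The resulting error term is estimated twice: with an $L^3$ bound in terms of the dissipation, to show that $\lyp$ is bounded after a waiting time, and then again to obtain the decay. The same splitting of the energy was later applied to cross diffusion by Beck, Matthes and Zizza \cite{bmz} and by Matthes and Parsch \cite{mp}. They obtain energy decay with a prefactor linear in the initial energy, but do not treat the Coulomb coupling.

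We take the functional $\lyp$ and its convexity from \cite{zinsl}, and replace all of the subsequent steps by one inequality. If $(w_s)_{s\in[0,1]}$ is the geodesic from an arbitrary $w\in\X_*$ to $w_\infty$, then
\begin{equation}\label{eq:star}
\rel(w_s)\le(1-\theta s)\,\rel(w)-\frac\lambda2s(1-s)\,\metr(w,w_\infty)^2,
\end{equation}
where $\theta=1-O(\eps)$ and $\lambda=\lambda_0-O(\eps)$ do not depend on $w$. The reason is as follows. Each species moves with velocity $T(x)-x$, where $T$ is its optimal map to equilibrium. The part $T$ is bounded, because the equilibrium has compact support. The unbounded part $-x$ is the same for both species, and it generates a dilation, under which the Coulomb energy merely rescales. Lemma~\ref{lem:key} exploits this by means of a dilated test function.

Some of the ingredients have well-known precedents. Loeper \cite{loeper} bounded the $\dot H^{-1}$ distance of two \emph{bounded} densities by differentiating along their geodesic. Lemma~\ref{lem:key} is a variant in which only the endpoint is bounded, and its dilation plays the role of the classical virial identity. Inequalities like \eqref{eq:star} are known in Euclidean optimization as strong quasar-convexity \cite{hss}. The passage from \eqref{eq:star} to decay adapts standard arguments for convex functionals \cite[Sects.~2.4 and 3.1]{ags}. For $\theta=1$ it gives the factor $(1+\lambda\tau)^{-2}$ per step, which Zhu and Chen \cite{zc} obtain from uniform geodesic convexity or a Polyak-{\L}ojasiewicz inequality.

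Section~\ref{sec:pre} lists the classical facts that we use. Theorem~\ref{thm:stat} is proved in Section~\ref{sec:stat}, inequality \eqref{eq:star} in Section~\ref{sec:aux}, and Theorem~\ref{thm:conv} in Section~\ref{sec:conv}. No result of \cite{zinsl} is assumed.

\section{Preliminaries}\label{sec:pre}

Integrals extend over $\R^3$, and $\|\cdot\|_p$ is the norm of $L^p$. For pairs, $\|w\|_2^2:=\|u\|_2^2+\|v\|_2^2$. For matrices, $|\cdot|$ is the operator norm.

\subsection{Geodesic convexity}

\begin{theorem}[Brenier, McCann; see {\cite{mccann} and \cite[Chs.~2 and 5]{villani}}]\label{thm:mccann}
Let $u,\bar u\in\prb\cap L^2$. There is a map $T$, monotone on a set of full $u$-measure, with $T_\#u=\bar u$ and $\int|T-x|^2u\dd x=\W(u,\bar u)^2$. For $s\in[0,1]$, let
\[
X_s(x):=(1-s)x+sT(x),\qquad u_s:=(X_s)_\#u .
\]
Then $u_s\in\prb\cap L^2$ and $\W(u,u_s)=s\W(u,\bar u)$. If $\Phi:\R^3\to\R$ is $\lambda$-convex and grows at most quadratically, then $\mathcal A(u):=\int(u^2+\Phi u)\dd x$ satisfies
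\[
\mathcal A(u_s)\le(1-s)\mathcal A(u)+s\mathcal A(\bar u)-\frac\lambda2s(1-s)\W(u,\bar u)^2 .
\]
\end{theorem}

Monotonicity gives $|X_s(x)-X_s(y)|\ge(1-s)|x-y|$. So for $s<1$ we may write $T=T_s\circ X_s$ with a Borel map $T_s$. Since $T-X_s=(1-s)(T-x)$,
\begin{equation}\label{eq:Ts}
(T_s)_\#u_s=\bar u,\qquad \int|T_s-x|^2u_s\dd x=(1-s)^2\,\W(u,\bar u)^2 .
\end{equation}

\subsection{Newton's potential}

For $f\in L^1\cap L^2$, put $\|f\|_{-1}:=\|\D(\G\ast f)\|_2$. This is the norm of $\dot H^{-1}$, and one has the standard identities
\begin{equation}\label{eq:dual}
\|f\|_{-1}^2=\int f\,(\G\ast f)\dd x,\qquad
\|f\|_{-1}=\sup_{\varphi\in C_c^\infty,\ \|\D\varphi\|_2\le1}\int f\varphi\dd x .
\end{equation}
Splitting $\G$ and $\D\G$ at $|x|=1$ and using H\"older's inequality, we get
\begin{equation}\label{eq:newton}
\|\G\ast f\|_\infty\le\|f\|_1+\|f\|_2,\qquad \|\D\G\ast f\|_\infty\le\|f\|_1+\|f\|_\infty .
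\end{equation}
If $f\in C^{0,\alpha}$ has compact support and $\alpha\in(0,1)$, then $\G\ast f\in C^{2,\alpha}$ \cite[Thm.~10.3]{ll}.

\subsection{Minimizing movement and limit curves}

\begin{lemma}\label{lem:lsc}
Every sequence of bounded energy has a subsequence $(w_k)$ which converges narrowly to some $w\in\X_*$ with $\ent(w)\le\liminf_k\ent(w_k)$.
\end{lemma}

\begin{proof}
All terms of $\ent$ are nonnegative, and $U,V\ge\frac{\lambda_0}4|x|^2-C$ for some $C$. Hence the $L^2$ norms and second moments are bounded, and a subsequence converges narrowly and weakly in $L^2$ to an element of $\X_*$. Each term of $\ent$ is lower semicontinuous under this convergence. For the Coulomb term, this follows from the second identity in \eqref{eq:dual}.
\end{proof}

As $\W$ is narrowly lower semicontinuous, the minimizers in \eqref{eq:jko} exist. Put $w_\tau(t):=w_\tau^{\lceil t/\tau\rceil}$. We call $w:[0,\infty)\to\X$ a \emph{limit curve} if, for some sequence $\tau_k\searrow0$, one has $w_{\tau_k}(t)\to w(t)$ narrowly for every $t\ge0$. The weak solutions considered in \cite{kmx,zinsl} are limit curves by construction. We use nothing else about them.

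\section{The equilibrium state}\label{sec:stat}

We prove Theorem~\ref{thm:stat} by the variational route of \cite{zinsl}, keeping track of the dependence on $\eps$.

\begin{proof}
\underline{Existence and uniqueness:}
By Lemma~\ref{lem:lsc}, there is a minimizer $w_\infty\in\X_*$, and $\psi_\infty$ is bounded by \eqref{eq:newton}. Let $U_\eps:=U+\eps\psi_\infty$ and $V_\eps:=V-\eps\psi_\infty$. For $w\in\X_*$, define
\begin{align*}
\rho(w)&:=(u-u_\infty)-(v-v_\infty),\\
\ell(w)&:=\int\big[(2u_\infty+U_\eps)(u-u_\infty)+(2v_\infty+V_\eps)(v-v_\infty)\big]\dd x .
\end{align*}
Expanding the quadratic functional $\ent$ about $w_\infty$ with the help of \eqref{eq:dual} gives
\begin{equation}\label{eq:expand}
\rel(w)=\ell(w)+\|w-w_\infty\|_2^2+\frac\eps2\|\rho(w)\|_{-1}^2 .
\end{equation}
Thus $0\le\rel(w_\infty+t(w-w_\infty))=t\ell(w)+O(t^2)$ as $t\searrow0$, and therefore
\begin{equation}\label{eq:ell}
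\ell(w)\ge0\qquad\text{for all }w\in\X_* .
\end{equation}
In particular $\rel(w)\ge\|w-w_\infty\|_2^2$, so the minimizer is unique.

\underline{Euler-Lagrange equations:}
Let $C_u:=\int(2u_\infty+U_\eps)u_\infty\dd x$. In \eqref{eq:ell}, take $w=(\mathbf 1_A/|A|,v_\infty)$, where $A$ is any bounded set of positive measure. This shows that $2u_\infty+U_\eps\ge C_u$ almost everywhere. By the definition of $C_u$, equality holds almost everywhere on $\{u_\infty>0\}$. This is the first formula in \eqref{eq:EL}, and the second is obtained in the same way.

\underline{Properties:}
Let $C$ denote constants that depend only on $U$, $V$ and an upper bound for $\eps$. Comparison with a fixed pair $(g,g)\in\X_*$ gives $\ent(w_\infty)\le C$. Hence $\|\psi_\infty\|_\infty\le C$ by \eqref{eq:newton}, and
\[
C_u,C_v\le2\ent(w_\infty)+\eps\|\psi_\infty\|_\infty\le C .
\]
By \eqref{eq:EL} and the growth of $U$ and $V$, both densities are bounded by $C$ and vanish outside a ball $\ball_R(0)$ with $R\le C$. Now \eqref{eq:newton} gives $\|\D\psi_\infty\|_\infty\le C$. So, by \eqref{eq:EL} again, $u_\infty$ and $v_\infty$ are Lipschitz continuous with constant $C$. Applying \eqref{eq:newton} to $f=\partial_i(u_\infty-v_\infty)$ yields $\|\D^2\psi_\infty\|_\infty\le C$. This proves \eqref{eq:unif}. Moreover $\psi_\infty\in C^{2,\alpha}$, since $u_\infty-v_\infty$ is in $C^{0,\alpha}$ and has compact support. Finally, \eqref{eq:EL} implies $u_\infty\D(2u_\infty+U_\eps)=v_\infty\D(2v_\infty+V_\eps)=0$, so $w_\infty$ is stationary.
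\end{proof}

\section{Auxiliary entropy and convexity towards the equilibrium}\label{sec:aux}

With $M$ and $R$ from \eqref{eq:unif}, we fix the constants
\[
\kappa:=4\big(R+2\sqrt{M/\lambda_0}\big),\quad K:=\tfrac52\kappa^2,\quad \bar L:=M+K\lambda_0,\quad \bar\eps:=\min\Big\{1,\frac{\lambda_0}{2\bar L}\Big\}.
\]
From now on, $\eps\in(0,\bar\eps)$. Then $\lambda:=\lambda_0-M\eps$ and $\theta:=1-K\eps$ satisfy
\begin{equation}\label{eq:const}
\lambda\ge\tfrac12\lambda_0,\qquad \tfrac12\le\theta\le1,\qquad \theta\lambda\ge\lambda_0-\bar L\eps=\Lambda_\eps>0 .
\end{equation}
The auxiliary entropy of \cite{zinsl} is
\[
\lyp(w):=\int\big[u^2-u_\infty^2+v^2-v_\infty^2+U_\eps(u-u_\infty)+V_\eps(v-v_\infty)\big]\dd x .
\]
It equals $\ell(w)+\|w-w_\infty\|_2^2$, so \eqref{eq:expand} becomes
\begin{equation}\label{eq:split}
\rel(w)=\lyp(w)+\frac\eps2\|\rho(w)\|_{-1}^2 .
\end{equation}
For $w\in\X_*$, let $w_s=(u_s,v_s)\in\X_*$ be the geodesic from $w$ to $w_\infty$ given in each component by Theorem~\ref{thm:mccann}. It satisfies $\metr(w,w_s)=s\,\metr(w,w_\infty)$.

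\begin{lemma}[Properties of $\lyp$]\label{lem:L}
For $w\in\X_*$ and $s\in[0,1]$,
\begin{gather}
\lyp(w_s)\le(1-s)\lyp(w)-\frac\lambda2s(1-s)\,\metr(w,w_\infty)^2,\label{eq:Lconv}\\
\|w-w_\infty\|_2^2\le\lyp(w),\qquad \metr(w,w_\infty)^2\le\frac4{\lambda_0}\lyp(w).\label{eq:Llow}
\end{gather}
In particular, $0\le\lyp(w_s)\le\lyp(w)$.
\end{lemma}

\begin{proof}
By \eqref{eq:unif}, $U_\eps$ and $V_\eps$ are $\lambda$-convex. Since $\lyp(w_\infty)=0$, Theorem~\ref{thm:mccann} gives \eqref{eq:Lconv}. The first bound in \eqref{eq:Llow} is \eqref{eq:ell}. For the second, use $\lyp(w_s)\ge0$ in \eqref{eq:Lconv}, divide by $1-s$, let $s\nearrow1$, and recall that $\lambda\ge\lambda_0/2$.
\end{proof}

The next lemma is the main step. It controls the remaining term in \eqref{eq:split}, with constants that are independent of $w$.

\begin{lemma}[The Coulomb term along the geodesic]\label{lem:key}
Let $w\in\X_*$, and write $\rho_s:=\rho(w_s)$ and $a:=\kappa\,\lyp(w)^{1/2}$. Then for all $s\in[0,1)$,
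\begin{equation}\label{eq:key}
\|\rho_s\|_{-1}\le a,\qquad \|\rho_s\|_{-1}\le\|\rho_0\|_{-1}+2sa .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty$ with $\|\D\varphi\|_2\le1$, and put $\varphi_s(x):=\varphi\big(\frac x{1-s}\big)$. Then
\begin{equation}\label{eq:scal}
\|\D\varphi_s\|_2=(1-s)^{1/2}\|\D\varphi\|_2,\qquad \|\varphi_s\|_2=(1-s)^{3/2}\|\varphi\|_2 .
\end{equation}
Let $T$ be the optimal map from $u$ to $u_\infty$. By the definition of $u_s$,
\[
\int\varphi_s\,(u_s-u_\infty)\dd x=\int\varphi\Big(x+\frac s{1-s}T(x)\Big)u\dd x-\int\varphi\Big(x+\frac s{1-s}x\Big)u_\infty\dd x .
\]
By \eqref{eq:unif}, we have $|T|\le R$ almost everywhere on $\{u>0\}$, and $|x|\le R$ on $\{u_\infty>0\}$. So both integrals are $C^1$ functions of $s\in[0,1)$. Differentiating them and using $T=T_s\circ X_s$, we obtain
\begin{equation}\label{eq:der}
\frac{\mathrm d}{\mathrm ds}\int\varphi_s\,(u_s-u_\infty)\dd x=\frac1{1-s}\int\D\varphi_s\cdot j_s\dd x,\qquad j_s:=u_sT_s-u_\infty x .
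\end{equation}
With $m:=\min\{u_s,u_\infty\}$, the flux decomposes as
\[
j_s=m\,(T_s-x)+[u_s-u_\infty]_+\,T_s-[u_\infty-u_s]_+\,x .
\]
Here $m^2\le Mu_s$, and the last two terms together are at most $R|u_s-u_\infty|$ in modulus. Hence \eqref{eq:Ts} and Lemma~\ref{lem:L}, applied to $w$ and to $w_s$, give
\[
\|j_s\|_2\le\sqrt M\,\W(u,u_\infty)+R\,\|u_s-u_\infty\|_2\le\big(2\sqrt{M/\lambda_0}+R\big)\lyp(w)^{1/2}=\frac a4 .
\]
By \eqref{eq:scal}, the derivative in \eqref{eq:der} is thus at most $\frac a4(1-s)^{-1/2}$ in modulus. The same holds for $v$. Subtracting and integrating in $s$, we arrive at
\begin{equation}\label{eq:test}
\Big|\int\varphi_s\rho_s\dd x-\int\varphi\rho_0\dd x\Big|\le a\big(1-\sqrt{1-s}\big)\le sa .
\end{equation}

Both claims follow from \eqref{eq:test}. As $s\nearrow1$, we have $\|\varphi_s\|_2\to0$, while $\|\rho_s\|_2\le2\lyp(w)^{1/2}$. So \eqref{eq:test} and \eqref{eq:dual} give $\|\rho(w)\|_{-1}\le\kappa\lyp(w)^{1/2}$. Since $w$ was arbitrary, this also applies to $w_s$, and $\lyp(w_s)\le\lyp(w)$ yields the first claim. Next, fix $s$ and take the supremum over $\varphi$ in \eqref{eq:test}. By \eqref{eq:dual} and \eqref{eq:scal},
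\[
(1-s)\|\rho_s\|_{-1}\le\sqrt{1-s}\,\|\rho_s\|_{-1}\le\|\rho_0\|_{-1}+sa .
\]
Adding $s\|\rho_s\|_{-1}\le sa$ gives the second claim.
\end{proof}

\begin{proposition}[Convexity towards the equilibrium]\label{prop:star}
Inequality \eqref{eq:star} holds for all $w\in\X_*$ and $s\in[0,1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:key}, $\|\rho_s\|_{-1}^2-\|\rho_0\|_{-1}^2\le2a\cdot2sa$ and $s\|\rho_0\|_{-1}^2\le sa^2$. Therefore
\[
\frac\eps2\|\rho_s\|_{-1}^2\le(1-s)\frac\eps2\|\rho_0\|_{-1}^2+K\eps s\,\lyp(w).
\]
Add \eqref{eq:Lconv}, and use \eqref{eq:split} together with $\lyp(w)\le\rel(w)$.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

It remains to use the geodesics towards $w_\infty$ as competitors in the scheme, starting once from the old iterate and once from the new one.

\begin{proposition}[Decay in one step]\label{prop:step}
Let $\tau>0$ and $\sigma:=\lambda\tau/(1+\lambda\tau)$. Then for all $n\ge1$,
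\[
(1+\theta\lambda\tau)\,\rel(w_\tau^n)\le(1-\theta\sigma)\,\rel(w_\tau^{n-1}).
\]
\end{proposition}

\begin{proof}
Write $z:=w_\tau^{n-1}$, $w:=w_\tau^n$ and $r:=\metr(w,z)$. First compare $w$ with $z_\sigma$ in \eqref{eq:jko}. By \eqref{eq:star} and the identity $\sigma^2/\tau=\lambda\sigma(1-\sigma)$,
\begin{equation}\label{eq:first}
\rel(w)+\frac{r^2}{2\tau}\le\rel(z_\sigma)+\frac{\sigma^2}{2\tau}\metr(z,w_\infty)^2\le(1-\theta\sigma)\rel(z).
\end{equation}
Now compare $w$ with $w_s$. With $d:=\metr(w,w_\infty)$, we have $\metr(w_s,z)\le r+sd$, so \eqref{eq:star} gives
\[
\rel(w)+\frac{r^2}{2\tau}\le(1-\theta s)\rel(w)-\frac\lambda2s(1-s)d^2+\frac{(r+sd)^2}{2\tau}.
\]
Subtract the left-hand side, divide by $s$, and let $s\searrow0$. This leaves
\[
\theta\,\rel(w)\le\frac{rd}\tau-\frac\lambda2d^2\le\frac{r^2}{2\lambda\tau^2}.
\]
Thus $r^2/(2\tau)\ge\theta\lambda\tau\,\rel(w)$, which we insert into \eqref{eq:first}.
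\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Proposition~\ref{prop:step},
\[
\rel(w_\tau(t))\le q_\tau^{\lceil t/\tau\rceil}\,\rel(w^0),\qquad
q_\tau:=\frac{1-\theta\sigma}{1+\theta\lambda\tau}=1-2\theta\lambda\tau+O(\tau^2).
\]
For fixed $t\ge0$, the factor $q_\tau^{\lceil t/\tau\rceil}$ tends to $e^{-2\theta\lambda t}$ as $\tau\searrow0$. Passing to the limit along $\tau_k$ with Lemma~\ref{lem:lsc}, and using $\theta\lambda\ge\Lambda_\eps$ from \eqref{eq:const}, we obtain \eqref{eq:decay}. Finally, by \eqref{eq:Llow} and \eqref{eq:split}, the left-hand side of \eqref{eq:conv} is at most
\[
\sqrt2\,\big(\metr(w(t),w_\infty)+\|w(t)-w_\infty\|_2\big)\le C_0\,\lyp(w(t))^{1/2}\le C_0\,\rel(w(t))^{1/2}.
\]
So \eqref{eq:conv} follows from \eqref{eq:decay}.
\end{proof}

\end{document}
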